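# Nearly Complete Transfer to High Order Momentum Modes by Two-Frequency Superradiant Scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

Superradiant Rayleigh scattering from an end-pumped Bose-Einstein condensate is analyzed with both light propagation and the motion of the recoiling atoms included. When the gain is matched to the length of a sech-shaped condensate, the whole cloud passes to the next momentum order without changing shape, and one weak extra pump frequency repeats this step. We prove that, for any $n$ and $\varepsilon>0$, a fraction $1-\varepsilon$ of a sufficiently long condensate can be placed in the single mode of momentum $2n\hbar k$. The proof uses the Maxwell-Schrödinger equations with all modes and all off-resonant terms. At fixed seed the pump fluence is $O(n\ln(n/\varepsilon))$, which is optimal up to the logarithm. If the envelopes are held at rest, every pump needs a fluence of order at least $n/\varepsilon$.

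## I. Introduction

The sensitivity of an atom interferometer grows with the momentum given to the atoms [1], provided that they arrive in one well-defined state. Bragg pulses and Bloch oscillations achieve this with two opposing laser beams [2]. Superradiant scattering from a Bose-Einstein condensate (BEC) needs only one beam, because the atoms generate the other themselves.

In the experiments, a weak pump scatters an elongated BEC into forward side modes [3], while a strong pump also produces backward modes [4]. Theories with a uniform scattered field predict that the entire condensate descends the momentum ladder one step at a time [5]. In a real sample the field builds up along the axis. The condensate is then depleted locally, the emission rings, and the atoms spread over several orders [6,7]. The scattering channels can be selected with a narrow-band cavity [8]. In free space they can be enhanced by a second pump frequency that compensates the recoil mismatch [9,10].

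Zhou, Fu and Chen [11] extended the last idea to an end pump with $n$ frequencies spaced by eight recoil frequencies. They argued that it enhances the mode $m=n$, and showed this numerically for $n=2,3,5$. Their work gives no bound on the efficiency. We know of no treatment with propagation that reaches an arbitrary order with efficiency close to one.

Here we obtain such a transfer with two frequencies, whatever the order. The mechanism is the drift of the side modes, which is present in the equations of Refs. [6,11] but matters little at the pulse lengths usually studied [7]. With the drift, a single step is the known soliton decay of the three-wave interaction [12,13]. Our contribution is to show that these decays can be chained on the infinite momentum ladder, with a controlled total error.

We first introduce the model and derive lower bounds on the pump fluence. We then treat one step with a single-frequency pump, and the competition between modes caused by the second frequency. These results are combined to prove the transfer to any order. The last section discusses experimental scales and limitations.

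## II. Model for an end-pumped beam with moving side modes

The pump travels along $+z$ and the end-fire mode $\mathcal E$ along $-z$. Mode $m\in\mathbb Z$ has momentum $2m\hbar k$ and envelope $\psi_m$. With $v=2\hbar k/M$ and $\omega_r=\hbar k^2/2M$, the semiclassical equations are [6,11]

$$
\begin{aligned}
i\partial_t\psi_m={}&-\frac{\hbar}{2M}\partial_z^2\psi_m-imv\,\partial_z\psi_m
+\bar g\,\mathcal E^*\psi_{m-1}e^{4i(2m-1)\omega_rt}
+\bar g^*\mathcal E\,\psi_{m+1}e^{-4i(2m+1)\omega_rt},\\
\mathcal E={}&-i\gamma\bar g\int_z^\infty\sum_j\psi_j\psi_{j+1}^*\,e^{4i(2j+1)\omega_rt}\,dz' .
\end{aligned}\tag{1}
$$

Here $\bar g(t)$ is proportional to the pump amplitude and $\gamma>0$ is a constant. The absorption term carries $\bar g^*$, as conservation of the atom number $\mathcal N$ requires.

Define the mean gain $\Gamma=\gamma\mathcal N\langle|\bar g|^2\rangle$, and put $\kappa=\Gamma/2v$ and $\mu=\kappa/k$. We measure length in units of $1/\kappa$ and time in units of $1/v\kappa$. The envelopes, normalized to total population one, are denoted $a_m$. A prime means $\partial_z$, and $D_m=\partial_t+m\partial_z$. Then

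$$
D_ma_m=\frac{i\mu}{4}a_m''+(V[\mathcal F]a)_m,\tag{2}
$$

where

$$
(V[f]a)_m=f_{m-1}a_{m-1}-f_m^*a_{m+1},\qquad
\mathcal F_m=I(t)\sum_je^{2i(m-j)t/\mu}\beta_j,\qquad
\beta_j=\int_z^\infty a_j^*a_{j+1}\,dz' .\tag{3}
$$

The scaled intensity is $I=2|\bar g|^2/\langle|\bar g|^2\rangle$. The fluence $\tau=\int I\,dt$ is proportional to the number of pump photons used. For the two-frequency pump $\bar g=g(1+re^{8i\omega_rt})$,

$$
I=2+2\eta\cos(2t/\mu),\qquad \eta=\frac{2r}{1+r^2}.\tag{4}
$$

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the $L^2$ and Sobolev $H^s$ norms, summed in quadrature over modes. We also use

$$
\rho_m=|a_m|^2,\qquad \alpha_m=\|a_m\|,\qquad N_m=\alpha_m^2,\qquad b_m=\int a_m^*a_{m+1}\,dz .
$$

The letter $C$ denotes an absolute constant. The matrix $V[f]$ is anti-Hermitian, and the coupling is locally Lipschitz in $L^2$ and $H^s$. Equation (2) therefore has a unique global $L^2$ solution, which conserves $\|a\|$.

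As in Ref. [6], scattering starts from a small seed in the first side mode:

$$
a(0)=\big(\sqrt{1-\delta^2}\,\mathbf e_0+\delta\,\mathbf e_1\big)\varphi(z),\qquad \|\varphi\|=1 ,\tag{5}
$$

where $\mathbf e_m$ is the unit vector of mode $m$.

## III. Local depletion and the least pump fluence

In this section $I(t)\ge0$ and the profile $\varphi$ are arbitrary. Let $\rho=\sum_m\rho_m$, and let $x(z)=\int_z^\infty\rho\,dz'$ be the fraction of atoms ahead of $z$. Equation (3) gives $|\mathcal F_m|\le Ix$.

The coupling changes $Q=\sum_m|m|\rho_m$ at a rate of at most

$$
2\sum_m|\mathcal F_m||a_m||a_{m+1}|\le2Ix\rho .
$$

Drift and dispersion leave each $N_m$ unchanged, and $\int2x\rho\,dz=1$. Hence, for every pump,

$$
\tau\ge nN_n-\delta^2 .\tag{6}
$$

Now suppose that the envelopes are held at rest, so that the derivatives in $z$ are dropped from Eq. (2). Then $\rho$ and $x$ are static, and $n\rho_n\le Q\le(\delta^2+2\tau x)\rho$ at every point. Therefore

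$$
1-N_n\ge\int_0^1\max\Big(0,\,1-\frac{\delta^2+2\tau x}{n}\Big)dx .
$$

Take $\delta^2\le1/2$ and $\varepsilon<1/4$. If $2\tau<n-\delta^2$, the integral exceeds $1/4$. Otherwise it equals $(n-\delta^2)^2/4n\tau$. Thus $N_n\ge1-\varepsilon$ requires

$$
\tau\ge\frac{(n-\delta^2)^2}{4n\varepsilon}\qquad\text{(envelopes at rest).}\tag{7}
$$

The atoms at the far end see almost no scattered light, and no choice of pump frequencies changes this. Drift removes the obstacle, because scattered atoms overtake the unscattered ones and then illuminate them.

## IV. The evolution of two modes with a single-frequency pump beam

We first keep two modes and their resonant coupling. Everything else is represented by a forcing $f=(f_0,f_1)$:

$$
D_0a_0=-2\beta_0^*a_1+f_0,\qquad D_1a_1=2\beta_0a_0+f_1 .\tag{8}
$$

From now on $\varphi=2^{-1/2}\operatorname{sech}z$. In physical units, this matches the gain to the condensate length through $\Gamma=2v\kappa$.

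Put $X_*=(1-\tanh z)/2$, so that $\int_z^\infty\varphi^2dz'=X_*$ and $\varphi'=(2X_*-1)\varphi$. For $f=0$, substitution shows that

$$
a_j=c_j(t)\,\varphi(z-Z(t)),\qquad c_1^2=1-c_0^2=\frac1{1+e^{-2t}},\qquad \dot Z=c_1^2\tag{9}
$$

solves Eq. (8). This is the three-wave soliton decay [12] in the limit of infinite light speed. All atoms are transferred in one burst, and the new cloud has exactly the shape needed for another step.

*A conserved shape defect.* Each mode is unstable to further scattering, so errors could grow exponentially from step to step. To exclude this, define

$$
w_j=a_j'-(2X-1)a_j,\qquad X=\int_z^\infty(\rho_0+\rho_1)\,dz',\qquad E^2=\|w_0\|^2+\|w_1\|^2 .\tag{10}
$$

Up to a function of $N_0+N_1$, $E^2$ is the Manakov energy written as a square in the manner of Bogomolny [14]. It vanishes on Eq. (9).

Equation (8) gives $D_0X=\rho_1+S$ and $D_1X=-\rho_0+S$, where $S=2\,\mathrm{Re}\int_z^\infty(a_0^*f_0+a_1^*f_1)\,dz'$. On differentiating Eq. (10), the terms in $\rho_0$ and $\rho_1$ cancel those from $\beta_0'=-a_0^*a_1$. We obtain

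$$
D_0w_0=-2\beta_0^*w_1+q_0,\qquad D_1w_1=2\beta_0w_0+q_1,\qquad q_j=f_j'-(2X-1)f_j-2Sa_j .\tag{11}
$$

The homogeneous part is unitary. For $1/2<N_0+N_1\le2$, the range used below, it follows that

$$
|\dot E|\le C\|f\|_1 .\tag{12}
$$

*The defect controls the shape.* There are numbers $Z,c_0,c_1$ such that

$$
\|a_j-c_j\varphi(\cdot-Z)\|_1\le CE,\qquad j=0,1.\tag{13}
$$

To prove this, put $Y=2X-1$ and choose $Z$ with $Y(Z)=0$. Multiply Eq. (10) by $a_j^*$, sum the real parts, and integrate from $z$ to $\infty$. The result is $Y'=Y^2-1+O(E)$, uniformly in $z$.

The function $Y_*=-\tanh(z-Z)$ solves this equation without the error term, so

$$
(Y-Y_*)'=(Y+Y_*)(Y-Y_*)+O(E).
$$

Since $Y$ and $Y_*$ have the same sign, integration away from $Z$ gives

$$
|Y-Y_*|\le CE\int_0^{|z-Z|}\frac{\cosh s}{\cosh(z-Z)}\,ds\le CE .
$$

Thus $\|Ba_j\|\le CE$ for $B=\partial_z+\tanh(z-Z)$. The kernel of $B$ is spanned by $\varphi(\cdot-Z)$, and $BB^\dagger=1-\partial_z^2\ge1$. The part of $a_j$ orthogonal to the kernel is therefore $O(E)$ in $L^2$, and then also in $H^1$. This proves Eq. (13).

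The map $(x_0,x_1)\mapsto x_0a_0+x_1a_1$ is consequently within $CE$ of a map of rank one. Its Gram determinant satisfies

$$
N_0N_1-|b_0|^2\le CE^2 .\tag{14}
$$

## V. Mode competition and seeding with a two-frequency pump beam

We now return to all modes, with the pump (4). In this section $\|a(0)\|_3\le C$, and we consider times up to which $\|a\|_1\le3$.

*Off-resonant terms.* The field separates into harmonics:

$$
\mathcal F_m=\sum_pe^{2ipt/\mu}F_{m-p},\qquad F_m=2\beta_m+\eta(\beta_{m-1}+\beta_{m+1}).\tag{15}
$$

When Eq. (2) is differentiated, the term with all derivatives on $a$ is anti-Hermitian. Using $\sup|a|\le C$ in the other terms gives

$$
\frac{d}{dt}\|a''\|\le C,\qquad \frac{d}{dt}\|a'''\|\le C(1+\|a''\|).
$$

Hence $\|a\|_3\le C(1+t)^2$. By Eq. (2), the same bound holds for $\|(D_ma_m)_m\|_1$.

We remove the terms with $p\ne0$ by the standard averaging substitution

$$
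A=a-V[G]a,\qquad G_m=\sum_{p\ne0}\frac{\mu}{2ip}e^{2ipt/\mu}F_{m-p}.
$$

Since $\sum_j|\beta_j|\le1$ and $\sum_j|\beta_j'|\le\rho$, we have $\|A-a\|_1\le C\mu$.

In $D_mA_m$, the derivatives of the exponentials cancel $V[\mathcal F-F]a$. The remaining derivatives of $G$ contain $(\mu/p)D_m\beta_j$ with $|m-j|\le|p|+2$, where

$$
D_m\beta_j=(m-j)\beta_j'+\int_z^\infty\big[(D_ja_j)^*a_{j+1}+a_j^*(D_{j+1}a_{j+1}-a_{j+1}')\big]dz' .
$$

The factor $1/p$ compensates $m-j$, and the sums over $j$ are bounded by the Cauchy-Schwarz inequality. Derivatives falling on $a$ give $D_ma_{m\pm1}=D_{m\pm1}a_{m\pm1}\mp a_{m\pm1}'$, multiplied by $G$.

All these terms, and the dispersion, are at most $C\mu(1+t)^2$ in $H^1$. Replacing $a$ by $A$ in $V[F]a$ costs $C\mu$. Writing $a$ for $A$ from now on, we have

$$
D_ma_m=(V[F]a)_m+h_m,\qquad \|h\|_1\le C\mu(1+t)^2,\qquad \|a\|^2=1+O(\mu).\tag{16}
$$

The form of Eq. (16) is unchanged by translations, by the phase changes $a_m\to e^{i(\theta+m\vartheta)}a_m$, and by relabeling $m\to m-\ell$ in the frame $z\to z-\ell t$. Below we always have $\|h\|_1\le C\eta^{7/4}$.

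*Forward and backward channels.* Let $U_p$ be the block of modes $m\ge p$, and let $L$ be the block $m\le-1$. The population flux from mode $p-1$ to mode $p$ is

$$
2\,\mathrm{Re}\int F_{p-1}a_{p-1}a_p^*\,dz=2|b_{p-1}|^2+2\eta\,\mathrm{Re}\int(\beta_{p-2}+\beta_p)a_{p-1}a_p^*\,dz .
$$

The first term always points forward. Using $|\beta_j|\le\alpha_j\alpha_{j+1}$, we find

$$
\frac{d}{dt}\|U_p\|\le(N_{p-1}+C\eta)\|U_p\|+\eta\,\alpha_{p-2}N_{p-1}+\|h\|,\tag{17}
$$

$$
\frac{d}{dt}\|L\|\le C\eta .\tag{18}
$$

The second frequency thus feeds both neighbors of a populated pair, but only the forward one has gain. This is a quantitative form of the backward suppression found in Ref. [11].

For either kind of block $R$ we also have

$$
\frac{d}{dt}\|R'\|\le C(\|R\|+\eta).\tag{19}
$$

Indeed, $V[F]$ is anti-Hermitian inside the block, and the field on its boundary bond is $O(\|R\|+\eta)$. Every term of $V[F']a$ in the block contains a factor from $R$ or a factor $\eta$.

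*Growth of a seeded mode.* Suppose that $a$ lies within $H^1$ distance $d\le1$ of $e^{i\theta}\varphi(\cdot-Z)\mathbf e_0$. Put

$$
\zeta=d+\frac{\eta\alpha_{-1}+\eta N_2+\|h\|}{\alpha_1}.\tag{20}
$$

Equation (16) gives

$$
\dot b_0=\int\Big[a_0'^*a_1+F_0(\rho_0-\rho_1)+F_{-1}^*a_{-1}^*a_1-F_1^*a_0^*a_2\Big]dz+O(\|h\|).
$$

Up to $O(d\alpha_1)$, the first term is $-\int\tanh(z-Z)\,a_0^*a_1\,dz$. Exchanging the integrations shows that, to the same accuracy,

$$
2\int\beta_0\rho_0\,dz=\int[1+\tanh(z-Z)]\,a_0^*a_1\,dz .
$$

These two contributions add up to $b_0$, and all other terms are $O(\zeta\alpha_1)$. Similarly, the flux formula gives $\dot N_1=2|b_0|^2+O(\zeta N_1)$. For $y=|b_0|/\alpha_1\ge1/2$ we obtain

$$
\frac{d\ln|b_0|}{dt}=1+O(\zeta),\qquad
\frac{d\ln\alpha_1}{dt}=y^2+O(\zeta),\qquad
\dot y=y-y^3+O(\zeta).\tag{21}
$$

There is therefore an absolute $\zeta_0>0$ with the following property. While $\zeta\le\zeta_0$, the condition $y\ge1/2$ persists and $\alpha_1$ grows at a rate of at least $1/5$. Its logarithm increases by the elapsed time, up to an error $C(1+\int\zeta\,dt)$.

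*The seed left by a burst.* Take the solution (9) on $[-t_*,t_*]$, where $c_1^2(-t_*)=\sigma$ is small. The amplitude $u=a_2/\eta$ is governed at leading order by

$$
D_2u=\Big(2\int_z^\infty a_1u\,dz'+\beta_0\Big)a_1 .\tag{22}
$$

Put $b=\int a_1u\,dz$. We claim that, for sufficiently small $\sigma$,

$$
\|u(-t_*)\|\le4\sigma\quad\Longrightarrow\quad |b(t_*)|\ge0.6\,\|u(t_*)\|,\qquad \|u(t_*)\|\ge2 .\tag{23}
$$

Without the source $\beta_0$, we have $d\|u\|^2/dt=2|b|^2\le2c_1^2\|u\|^2$. The initial value thus contributes at most $4\sigma(1+e^{2t_*})^{1/2}=4\sqrt\sigma$ to the final norm.

The solution with zero initial value is nonnegative, as is seen by iterating along the characteristics. Insert $\beta_0=c_0c_1X_*(z-Z)$ and $2c_0c_1=\operatorname{sech}t$. Then

$$
\dot b=\int\big[\tanh t+4c_0^2X_*(z-Z)\big]a_1u\,dz+\frac{c_1^2}{4\cosh t}\ \ge\ b\tanh t+\frac{c_1^2}{4\cosh t}.
$$

So $b/\cosh t$ increases to a final value $b_*\ge\frac14\tanh t_*$. In addition,

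$$
\frac{d}{dt}\|u\|^2\le2b^2+b\operatorname{sech}t\le2b_*^2\cosh^2t+b_* .
$$

As $\sigma\to0$, these inequalities give $b(t_*)\to\infty$ and $\|u(t_*)\|^2\le(2+o(1))\,b(t_*)^2$. This proves Eq. (23).

## VI. Momentum transfer to the forward mode of any order

A burst leaves an amplitude of order $\eta$ in the next mode. This seed grows for a time close to $T=\ln(1/\eta)$ and then produces the next burst.

**Theorem.** *There are absolute constants $\eta_0,\delta_0,C>0$ with the following property. Let $0<\eta\le\eta_0$ and $n\ge1$, and suppose that*

$$
\sqrt\eta\le\Delta\le(nT)^{-4},\qquad \eta^{3/2}\le\delta\le\delta_0,\qquad 0<\mu\le\eta^2 .\tag{24}
$$

*Let the normalized initial state differ from Eq. (5), with $\varphi=2^{-1/2}\operatorname{sech}z$, by a perturbation $\xi$ obeying*

$$
\|\xi_0\|_3\le\Delta,\qquad \|(\xi_m)_{m\ne0}\|_3\le\tfrac14\eta^{3/2}.\tag{25}
$$

*Then the solution of the full equation (2) with the pump (4) has times $t_1<\dots<t_n$ at which*

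$$
N_\ell(t_\ell)\ge1-C\ell^2\Delta^2,\qquad
\big|t_\ell-\ln(1/\delta)-(\ell-\tfrac12)T\big|\le C\ell .\tag{26}
$$

Thus the initial shape needs to be accurate only to an inverse power of $nT$, and every side mode may contain a small amount of noise. Switching off the pump at $t_n$ freezes the populations.

*Proof.* We divide the evolution into stages $\ell=0,\dots,n-1$, with $t_0=0$. In stage $\ell$ we relabel the modes $\ell,\ell+1$ as $0,1$. The stage ends at the first time $t_{\ell+1}$ at which $\alpha_2=\sqrt\eta$. Provisionally, we also stop if it has lasted $3T$, or if the $H^1$ norm of the original envelope reaches 3.

Since $nT\le\eta^{-1/8}$, Eq. (16) holds with $\|h\|_1\le C\eta^{7/4}$. The averaging substitution changes the amplitudes only by $O(\eta^2)$.

We assume inductively that, at the start of stage $\ell$,

$$
E^2\le K_1(\ell+1)\Delta^2,\quad
\|L\|^2\le K_2(\ell+1)^2\Delta^2,\quad
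\|L'\|\le K_3(\ell+1)^2T\Delta,\quad
|b_0|\ge\frac{\alpha_1}2 .\tag{27}
$$

The constants are fixed in the order $\sigma,K_1,K_2,K_3,\eta_0$, and we set $\delta_0=\sqrt\sigma/2$. A constant $C_\sigma$ depends only on $\sigma$. Terms written $O(\cdot)$ or $o(1)$ may also depend on the $K_i$, but they are uniform in the other parameters as $\eta\to0$.

For $\ell=0$, Eq. (25) implies Eq. (27) and $\delta/2\le\alpha_1\le2\delta$. Later stages start with $\alpha_1=\sqrt\eta$.

*(i) The outer modes.* During a stage $N_2\le\eta$. By Eqs. (17) and (19), $\|U_3\|$ grows by at most $CT\eta^{7/4}$ and $\|U_3'\|$ by at most $CT\eta$. The block $U_3$ of one stage is the block $U_2$ of the next. Summing over the stages gives

$$
\|U_3\|\le\eta^{3/2},\qquad \|U_3'\|\le\sqrt\eta ,\tag{28}
$$

and the same bounds hold for $U_2$ at the start of each stage. Throughout the stage, $\|U_2\|\le2\sqrt\eta$ and $\|U_2'\|\le CT\sqrt\eta$.

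By Eqs. (18) and (19), $\|L\|$ grows by at most $CT\eta$ and $\|L'\|$ by at most $CT(\max\|L\|+\eta)$. The combined block $R=(L,U_2)$ therefore has

$$
\|R\|=O(n\Delta),\qquad \|R\|_1=O(n^2T\Delta)=O(T^{-3}).
$$

The modes 0 and 1 obey Eq. (8) with

$$
f_0=F_{-1}a_{-1}-\eta(\beta_{-1}+\beta_1)^*a_1+h_0,\qquad
f_1=-F_1^*a_2+\eta(\beta_{-1}+\beta_1)a_0+h_1 .
$$

Apart from $h$, every term contains two small factors. Hence

$$
\|f\|_1\le C(\|R\|+\eta)\|R\|_1+\|h\|_1=O(n^3T\Delta^2)=O\Big(\frac{\Delta}{nT^3}\Big).\tag{29}
$$

By Eq. (12), $E^2$ changes by only $o(\Delta^2)$ during the stage. By Eq. (13), $a$ stays within $O(T^{-3})$ in $H^1$ of a normalized state $(c_0\mathbf e_0+c_1\mathbf e_1)\varphi(\cdot-Z)$. Since $\|\varphi\|_1^2=4/3$, the provisional bound on the $H^1$ norm is never reached.

*(ii) Before the burst.* While $N_1\le\sigma$, we have $d\le C\alpha_1+O(T^{-3})$. The fraction in Eq. (20) is $O(\eta^{1/4})$ as long as $\alpha_1$ is at least its starting value. For $\ell=0$ this uses $\alpha_1\ge\eta^{3/2}/2$ and $\|L\|\le CT\eta$.

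For small $\sigma$ we thus have $\zeta\le\zeta_0$, and Eq. (21) keeps $\alpha_1$ growing exponentially. In particular $\int\zeta\,dt\le C$. The population $N_1$ reaches $\sigma$ at a time $s$ with

$$
\big|s-t_\ell-\ln[1/\alpha_1(t_\ell)]\big|\le C_\sigma .
$$

Up to this time $\int N_1dt\le5\sigma/2$. Equation (17) then gives $\|U_2\|\le4\sigma\eta$, so the stage has not ended.

*(iii) The burst.* After a translation and a phase change, the pair $(a_0,a_1)$ at time $s$ is within $o(1)$ of the solution (9) at time $-t_*$. Equation (8) is Lipschitz in $L^2$, so the two remain within $o(1)$ for the fixed duration $2t_*$.

By Eq. (28), $a_2/\eta$ obeys Eq. (22) up to $o(1)$ errors in the operator and the source. At $s'=s+2t_*$, Eq. (23) yields

$$
N_0=\sigma+o(1),\qquad \eta\le\alpha_2\le C_\sigma\eta,\qquad |b_1|\ge\alpha_2/2 .
$$

The upper bound on $\alpha_2$ holds throughout the burst.

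*(iv) After the burst.* Let $\bar E$ be the maximum of $E$ in the stage. Equation (8) gives $\dot N_0\le-2|b_0|^2+2\alpha_0\|f\|$. We use Eqs. (14) and (29), together with $2\alpha_0\|f\|\le N_0/T+T\|f\|^2$, to find

$$
\dot N_0\le-2N_0\,(1-N_0-1/T)+C(\bar E^2+\Delta^2).
$$

This first shows that $N_0\le2\sigma e^{-(t-s')}+C(\bar E^2+\Delta^2)$, so that $\int(N_0+1/T)\,dt\le C$. Gronwall's inequality then improves the bound to

$$
N_0\le Ce^{-2(t-s')}+C(\bar E^2+\Delta^2).\tag{30}
$$

Now apply Eq. (21) with mode 1 as the populated mode. While $\alpha_2\ge\eta$, we have $\zeta\le C(\alpha_0+\alpha_2)+O(T^{-3})$. For small $\sigma$ this is below $\zeta_0$, and its time integral is bounded.

Hence $\alpha_2$ grows exponentially and keeps $|b_1|\ge\alpha_2/2$. It reaches $\sqrt\eta$ at a time with $|t_{\ell+1}-s'-T/2|\le C_\sigma$. The stage lasts at most $2T+C_\sigma<3T$, so the provisional time limit is not reached either.

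At $t_{\ell+1}$, Eq. (30) gives $N_0\le C_\sigma(\bar E^2+\Delta^2)$. The exponential growth also gives $\int\|U_2\|dt\le C_\sigma\sqrt\eta$ over the stage. By Eq. (19), $\|U_2\|_1\le C_\sigma\sqrt\eta$.

*(v) Passing to the next pair.* Replacing the pair $(0,1)$ by $(1,2)$ changes $X$ by at most $N_0+N_2=O(n\Delta^2)$. The new $w_1$ therefore has norm at most $\bar E+O(n\Delta^2)$. The new $w_2$ has norm at most $C_\sigma\sqrt\eta$, and $w_0$ is dropped. Thus

$$
E_{\rm new}^2\le E(t_\ell)^2+C_\sigma\Delta^2,
$$

with a constant independent of the $K_i$. This fixes $K_1$.

The block $L$ acquires $a_0$, so $\|L\|^2$ has increased in the stage by at most $C_\sigma(K_1+1)(\ell+1)\Delta^2$. This fixes $K_2$.

Finally, $\|a_0'\|\le\bar E+C\alpha_0$. Together with (i), this bounds the increase of $\|L'\|$ by

$$
C_\sigma\big(1+\sqrt{K_1}+\sqrt{K_2}\big)(\ell+1)T\Delta ,
$$

which fixes $K_3$. The bounds (27) now hold at $t_{\ell+1}$.

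At that time the population outside mode $\ell+1$ is at most $K_2(\ell+2)^2\Delta^2+2\eta$. Adding the durations found in (ii)–(iv) gives the times in Eq. (26). ∎

To reach a prescribed order $n$ with loss $\varepsilon<1/4$, start from Eq. (5) with $0<\delta\le\delta_0$. Choose

$$
\Delta=\sqrt\eta,\qquad \eta=\min\{\eta_0,\ n^{-9},\ \delta^{2/3},\ \varepsilon/Cn^2\}.
$$

The conditions on $\Delta$ and $\delta$ in Eq. (24) hold if $\eta_0$ is small enough. For every condensate with $k/\kappa\ge\eta^{-2}$, the theorem gives

$$
N_n\ge1-\varepsilon,\qquad \tau=2\ln\frac1\delta+(2n-1)\ln\frac1\eta+O(n).\tag{31}
$$

At fixed seed, the fluence is $O(n\ln(n/\varepsilon))$. It is within a logarithmic factor of the general bound (6). Its dependence on the loss is logarithmic, whereas Eq. (7) forces a growth as $1/\varepsilon$ for every pump when the envelopes are at rest.

## VII. Discussion and Conclusion

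The pump can be produced with acousto-optic modulators as in the two-frequency experiments [9,10], with one component much weaker than the other. The final order is set by the pulse length. Each step emits one burst of backscattered light, which could be counted to time the switch-off.

For $^{87}$Rb at 780 nm, $v=11.8$ mm/s. A width $1/\kappa=20\ \mu$m then corresponds to $\Gamma\approx1.2\times10^3\ \mathrm{s}^{-1}$, $\mu\approx6\times10^{-3}$ and $1/v\kappa\approx1.7$ ms. These numbers only indicate the scales. The constants $\eta_0$, $\delta_0$ and $C$ have not been evaluated, so the theorem does not certify an efficiency for this example. The powers in Eq. (24) are sufficient conditions and have not been optimized.

In the scheme of Ref. [11], each additional order calls for an additional pump frequency, and the condensate is depleted locally from one edge. Here the pump spectrum has two lines for every $n$, and the whole cloud scatters in step. The cost is a slower process and a prescribed initial shape.

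That shape is the ground state of a noninteracting gas in a suitable $\operatorname{sech}^2$ well. For other profiles, three-wave theory shows that the output of a decay is determined by the solitons contained in the initial wave [12,13]. We have not proved that the cascade continues in the presence of the remainder that such a profile leaves behind.

Like Eq. (1), the result is semiclassical and one-dimensional. It omits collisions, pump depletion, the refractive index of the cloud and incoherent scattering. These effects restrict a pulse of many milliseconds more than a short one, so a guided and weakly interacting condensate would be needed. Quantum noise is represented only by the seeds allowed in Eq. (25).

In conclusion, light propagation does not prevent nearly complete superradiant transfer to a single high momentum order. Recoil motion balances the spatial growth of the field, and a conserved shape defect keeps the errors from multiplying along the ladder. Two pump frequencies then suffice for any order, at a fluence that is optimal up to a logarithm.
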